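\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sing}{sing}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\sw}{\Delta^{\alpha\to\beta}}

\title{The Neighbour-Transitive Codes in Johnson Graphs\\ Arising From Symplectic Actions on Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

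\begin{document}
\maketitle

\begin{abstract}
The group $X=\Sp_{2n}(2)$ acts $2$-transitively on the set $\Q^\epsilon$ of quadratic forms of type $\epsilon$ with a given polar form. Bamberg, Devillers, Ioppolo and Praeger found the $X$-strongly incidence-transitive codes in the Johnson graphs on $\Q^\epsilon$ whose codeword stabilisers are geometric subgroups. We remove the hypothesis on the stabiliser: there is exactly one further complementary pair of codes, with stabiliser $S_{10}<\Sp_8(2)$. We then determine all $X$-neighbour-transitive codes, with no restriction on the minimum distance. Up to complements, the additional codes form three families, with codewords of size $3$ or $4$. This solves two problems of Liebler and Praeger. We also prove the conjecture of Bamberg, Devillers, Ioppolo and Praeger on the minimum distance of the codes defined by nondegenerate subspaces.

\medskip\noindent{\it Keywords:}\quad codes in graphs; Johnson graphs; neighbour-transitive codes; symplectic groups; transvections.

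\medskip\noindent{\it MSC:}\quad 05E18; 05B05; 20B25; 94B25
\end{abstract}

\section{Introduction}

Let $\Omega$ be a set of size $v$ and let $2\le k\le v-2$. The vertices of the \emph{Johnson graph} $J(\Omega,k)$ are the $k$-subsets of $\Omega$, and the distance between $\Delta$ and $\Delta'$ is $k-|\Delta\cap\Delta'|$. A \emph{code} is a non-empty set $\Gamma$ of vertices, called \emph{codewords}, and it is \emph{complete} if it contains every vertex. We write $D(\Gamma)$ for the least distance between two distinct codewords, and $\Gamma_1$ for the set of non-codewords adjacent to a codeword. The sets $\oD=\Omega\setminus\Delta$, for $\Delta\in\Gamma$, form the \emph{complementary code}.

\begin{definition}
Let $X\le\Sym(\Omega)$ and let $\Gamma$ be an $X$-orbit on $k$-sets. Then $\Gamma$ is \emph{$X$-neighbour-transitive} if $\Gamma_1$ is also an $X$-orbit. It is \emph{$X$-strongly incidence-transitive} if, for $\Delta\in\Gamma$, the stabiliser $X_\Delta$ is transitive on $\Delta\times\oD$.
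\end{definition}

Both properties are preserved on passing to the complementary code. They were introduced by Liebler and Praeger \cite{LP}, who showed that a non-complete strongly incidence-transitive code is neighbour-transitive with $D(\Gamma)\ge2$, and that a neighbour-transitive code with $D(\Gamma)\ge3$ is strongly incidence-transitive. Their work, continued by Neunh\"offer and Praeger \cite{NP} and Durante \cite{Dur} and surveyed in \cite{Pr}, runs through the finite $2$-transitive groups but leaves aside the symplectic groups acting on quadratic forms. For these actions, \cite[Problem 1]{LP} asks for all neighbour-transitive codes, and \cite[Problem 2]{LP} asks for all strongly incidence-transitive codes.

To describe the actions, let $n\ge2$, let $B$ be a symplectic form on $V=\F_2^{2n}$, and let $X=\Sp_{2n}(2)$ be its isometry group. Let $\Q$ be the set of quadratic forms with polar form $B$, and let $\Q^\epsilon$ consist of those of type $\epsilon=\pm$. We identify the types with the integers $\pm1$, and write $\phi_U$ for the restriction of $\phi$ to a subspace $U$. The $2$-transitive actions of $X$ on $\Q^+$ and $\Q^-$ are the \emph{Jordan--Steiner actions}. From now on
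\[
\Omega=\Q^\epsilon\qquad\text{and}\qquad v=|\Omega|=2^{n-1}(2^n+\epsilon).
\]
Bamberg, Devillers, Ioppolo and Praeger \cite{BDIP} gave the following two constructions.

\begin{constr}\label{c:nd}
Let $1\le d\le n-1$ and $\epsilon'=\pm$, with $(n,d,\epsilon)\ne(2,1,+)$. The codewords of $\Gamma(n,d,\epsilon,\epsilon')$ are the sets $\Delta(U)=\{\phi\in\Omega\mid\phi_U\text{ has type }\epsilon'\}$, where $U$ is a nondegenerate subspace of dimension $2d$.
\end{constr}

\begin{constr}\label{c:ti}
Let $1\le d\le n$, with $(d,\epsilon)\ne(n,-)$. The codewords of $\Gamma(n,d,\epsilon,0)$ are the sets $\{\phi\in\Omega\mid\phi_U=0\}$, where $U$ is a totally isotropic subspace of dimension $d$. The complementary code is $\Gamma(n,d,\epsilon,1)$.
\end{constr}

They proved that these codes are $X$-strongly incidence-transitive \cite[Theorems 5.6 and 5.21]{BDIP}. Their main result \cite[Theorem 1.5]{BDIP} is that there are no other such codes for which $X_\Delta$ lies in a maximal subgroup from one of Aschbacher's geometric classes. Our classification involves two more constructions.

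\begin{constr}\label{c:s10}
Let $(n,\epsilon)=(4,+)$. Identify $V$ with the space of even subsets of $\{1,\dots,10\}$ modulo complementation, where $B(u,u')=|u\cap u'|\bmod2$. Let $\Delta^*$ consist of the ten forms $\phi_i(u)=\frac12|u|+|u\cap\{i\}|\bmod 2$. We obtain two codes: the $X$-orbit $\Gamma^*$ of $\Delta^*$ in $J(\Omega,10)$, and its complementary code.
\end{constr}

Following classical usage, we call a triple $\{x,y,z\}\subseteq\Omega$ \emph{syzygetic} if the form $x+y+z$ lies in $\Omega$, and \emph{azygetic} otherwise.

\begin{constr}\label{c:small}
Let $(n,\epsilon)\ne(2,-)$. We obtain six codes: the set of syzygetic triples, the set of azygetic triples, the set of $4$-sets all of whose triples are azygetic, and their complementary codes.
\end{constr}

\begin{theorem}[Main Theorem]\label{main}
Let $X=\Sp_{2n}(2)$ with $n\ge2$, and let $\Gamma$ be a non-complete code in $J(\Q^\epsilon,k)$, where $2\le k\le|\Q^\epsilon|-2$.
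\begin{enumerate}[(a)]
\item $\Gamma$ is $X$-strongly incidence-transitive if and only if it arises from Construction \ref{c:nd}, \ref{c:ti} or \ref{c:s10}.
\item $\Gamma$ is $X$-neighbour-transitive if and only if it arises from Construction \ref{c:nd}, \ref{c:ti}, \ref{c:s10} or \ref{c:small}.
\end{enumerate}
\end{theorem}

Our second theorem is \cite[Conjecture 1.3]{BDIP}. In that paper the stated values were shown to be upper bounds, and the conjecture was checked by computer for $n\le5$.

\begin{theorem}\label{t:dist}
The code $\Gamma(n,d,\epsilon,\epsilon')$ of Construction \ref{c:nd} has minimum distance $2^{2n-4}-2^{n-3}$ if $\epsilon=+$ and $|n-2d|=1$, and $2^{2n-4}$ in all other cases.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item Theorem \ref{main} solves Problems 1 and 2 of \cite{LP}. The proof that the lists are complete uses neither the main theorem of \cite{BDIP}, nor Aschbacher's theorem, nor the classification of finite simple groups, nor any machine computation. Its only substantial group-theoretic input is McLaughlin's theorem \cite{McL} on groups generated by transvections.

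\item Part (a) rests on the following observation. If a nonzero vector $c$ is not the difference of a form in $\Delta$ and a form in $\oD$, then the transvection with centre $c$ stabilises $\Delta$. The argument in fact needs only a numerical consequence of transitivity; see Theorem \ref{t:bal}.

\item The set $\Delta^*$ is a \emph{fundamental set} in the classical theory of theta characteristics (see \cite[Chapter 5]{Dol}), and the azygetic triples form a well-known regular two-graph \cite{Tay}. To the best of our recollection the code $\Gamma^*$ appears, together with partial results on non-geometric stabilisers, in Ioppolo's thesis \cite{Iop}. We claim no novelty for the examples themselves.

\item For $(n,\epsilon)=(2,+)$ the code of azygetic $4$-sets is $\Gamma(2,1,+,1)$. Apart from this code and its complement, the codes of Construction \ref{c:small} have minimum distance $1$. The minimum distances for Construction \ref{c:ti} are given in \cite[Theorem 5.22]{BDIP}, and $D(\Gamma^*)=6$ by Proposition \ref{p:s10}. Thus the minimum distance is known for every code in Theorem \ref{main}.
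\end{enumerate}
\end{remark}

Section \ref{s:js} develops the counting tools that we need. In Section \ref{s:codes} we prove Theorem \ref{t:dist} and study $\Gamma^*$. Sections \ref{s:two} and \ref{s:one} deal with neighbour-transitive codes of minimum distance at least two and exactly one, respectively. Theorem \ref{main} is deduced in Section \ref{s:proof}.

\section{Jordan--Steiner actions}\label{s:js}

\subsection{Sums of forms}

We identify $c\in V$ with the linear function $B(\cdot,c)$. Then $V\cup\Q$ is a vector space of functions on which $X$ acts linearly, and $\Q$ is a coset of $V$. In particular $B(u,\phi+\psi)=\phi(u)+\psi(u)$ for $\phi,\psi\in\Q$. For $\Delta\subseteq\Omega$ put
\[
\sigma(\Delta)=\sum_{x\in\Delta}x .
\]
This is a vector if $|\Delta|$ is even and a form if $|\Delta|$ is odd. Adjacent vertices of $J(\Omega,k)$ have different sums. As $v$ is even and $X$ fixes no nonzero vector, $\sigma(\Omega)=0$, and so $\sigma(\oD)=\sigma(\Delta)$.

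For $u\in V$ define a real function on $\Q$ by $\chi_u(\phi)=(-1)^{\phi(u)}$. Then
\begin{equation}\label{e:chi}
\chi_u\chi_{u'}=(-1)^{B(u,u')}\chi_{u+u'}\qquad\text{and}\qquad\chi_u(\phi+c)=(-1)^{B(u,c)}\chi_u(\phi).
\end{equation}
Hence the $\chi_u$ form an orthogonal basis for the real functions on $\Q$, with $\langle\chi_u,\chi_u\rangle=2^{2n}$, where $\langle f,g\rangle=\sum_{\phi\in\Q}f(\phi)g(\phi)$. Let $\sgn(\phi)$ denote the type of $\phi$. The set $\sing(\phi)$ of zeros of $\phi$ has size $2^{n-1}(2^n+\sgn(\phi))$, and $(\phi+c)(u)=\phi(u+c)+\phi(c)$. Therefore
\begin{equation}\label{e:sgn}
\sgn=2^{-n}\sum_{u\in V}\chi_u\qquad\text{and}\qquad\sgn(\phi+c)=\chi_c(\phi)\sgn(\phi).
\end{equation}
In particular, for $x\in\Omega$ we have $x+c\in\Omega$ if and only if $x(c)=0$.

We use two further standard facts. Given an orthogonal decomposition of $V$, the restrictions of a form to the summands may be prescribed independently, and its type is the product of their types. Also, a nondegenerate quadratic space of dimension at least $4$ over $\F_2$ is spanned by its singular vectors.

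\subsection{Transvections}

For $c\ne0$ let $\tau_c\in X$ be the transvection $u\mapsto u+B(u,c)c$, and put $\Omega_i(c)=\{x\in\Omega\mid x(c)=i\}$ for $i=0,1$.

\begin{lemma}\label{l:tr}
Let $c\in V\setminus\{0\}$.
\begin{enumerate}[(a)]
\item $\tau_c$ fixes each $x\in\Omega_1(c)$, and interchanges each $x\in\Omega_0(c)$ with $x+c$.
\item If $\phi\in\Q$ and $\phi(c)=1$, then exactly one of $\phi$ and $\phi+c$ lies in $\Omega$. Thus $|\Omega_1(c)|=2^{2n-2}$.
\item If $u\in c^\perp\setminus\langle c\rangle$, then $\chi_u$ sums to zero over $\Omega_1(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $x(u\tau_c)=x(u)+B(u,c)(x(c)+1)$, and (b) from \eqref{e:sgn}. In (c) we have $\chi_u(\phi+c)=\chi_u(\phi)$. So by (b) the sum is half the sum of $\chi_u$ over all $\phi\in\Q$ with $\phi(c)=1$, and this equals $\frac14\langle\chi_u,\chi_0-\chi_c\rangle=0$.
\end{proof}

For a $k$-set $\Delta\subseteq\Omega$ and $c\in V$, define
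\begin{gather*}
w_\Delta(c)=|\{x\in\Delta\mid x(c)=1\}|,\qquad r_\Delta(c)=|\{x\in\Delta\mid x+c\in\Delta\}|,\\
m_\Delta(c)=|\{x\in\Delta\mid x+c\in\oD\}|.
\end{gather*}
We omit the subscript when the set is $\Delta$. Clearly $w(c)+r(c)+m(c)=k$ and $m_{\oD}=m_\Delta$. The set $\Delta+\oD$ consists of the vectors $c$ with $m(c)>0$.

\begin{lemma}\label{l:m}\leavevmode
\begin{enumerate}[(a)]
\item $\sum_{c\ne0}m(c)=k(v-k)$.
\item For $c\ne0$, we have $m(c)=0$ if and only if $\tau_c\in X_\Delta$.
\item For $c\ne0$, we have $m(c)\equiv k+\sigma(\Delta)(c)\pmod 2$.
\item If $B(a,b)=1$, then $m(a+b)\le m(a)+m(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) counts $\Delta\times\oD$, and (b) follows from Lemma \ref{l:tr}(a). Part (c) holds because $r(c)$ is even and $w(c)\equiv\sigma(\Delta)(c)$. For (d), note that by \eqref{e:sgn} each coset of $\langle a,b\rangle$ in $\Q$ meets $\Omega$ in one or three points. In the latter case the three points form a triangle whose sides have sums $a$, $b$ and $a+b$. If one side of a triangle joins $\Delta$ to $\oD$, then so does another.
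\end{proof}

\subsection{Azygetic triples}

For $x,y,z\in\Omega$ let $[x,y,z]$ be the integer $0$ if $x+y+z\in\Omega$, and $1$ otherwise. This symbol is symmetric and vanishes when two arguments coincide. By \eqref{e:sgn},
\[
[x,y,z]=z(x+y)=B(x+y,x+z).
\]
Here, and in all identities between counting functions, elements of $\F_2$ are read as the integers $0$ and $1$. Let $t(\Delta)$ be the number of azygetic triples in $\Delta$, and for $x\in\Omega$ put $t_\Delta(x)=\sum_{\{y,z\}\subseteq\Delta}[x,y,z]$.

For $(\alpha,\beta)\in\Delta\times\oD$ write $\sw=(\Delta\setminus\{\alpha\})\cup\{\beta\}$. Since $w(\alpha+\beta)=\sum_{z\in\Delta}[\alpha,\beta,z]$, we have
\begin{equation}\label{e:swap}
t(\sw)-t(\Delta)=t_\Delta(\beta)-t_\Delta(\alpha)-w(\alpha+\beta).
\end{equation}

\begin{lemma}\label{l:small}
Suppose that $(n,\epsilon)\ne(2,-)$.
\begin{enumerate}[(a)]
\item The codes of Construction \ref{c:small} are $X$-neighbour-transitive.
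\item If $\Gamma$ is $X$-neighbour-transitive with $k\in\{3,4\}$ and $D(\Gamma)=1$, then $\Gamma$ arises from Construction \ref{c:small}.
\item For $4\le k\le v-4$, the group $X$ has at least three orbits on $k$-sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\phi\in\Omega$. Every triple is equivalent under $X$ to a triple $\{\phi,\phi+a,\phi+b\}$, with $a,b$ independent and $\phi$-singular. By Witt's theorem its orbit is determined by $B(a,b)$. Both kinds of triple occur, since $|\Omega_1(c)|>0$ and $|\Omega_0(c)|>2$ for $c\ne0$. So there are exactly two orbits on triples, and each is neighbour-transitive.

Next consider a $4$-set $\{\phi,\phi+a,\phi+b,\phi+c\}$. The symbols of its four triples are $B(a,b)$, $B(a,c)$, $B(b,c)$ and their sum modulo $2$, so $t\in\{0,2,4\}$. The vectors $a,b,c$ are dependent exactly when the $4$-set has sum zero, and then $t=0$. If $t=2$ we may order the points so that $B(a,b)=1$ and $B(a,c)=B(b,c)=0$. Hence, by Witt's theorem, the orbits on $4$-sets are the non-empty sets among
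\[
P\ (\sigma=0),\qquad S\ (\sigma\ne0,\ t=0),\qquad M\ (t=2),\qquad A\ (t=4).
\]
A syzygetic triple $\{x,y,z\}$ extends to a member of $P$ by adjoining $x+y+z$, and to a member of $M$ by adjoining a point of $\Omega_1(x+y)$. An azygetic triple $\{\phi,\phi+a,\phi+b\}$ extends to a member of $A$ by adjoining $\phi+a+b+u$, where $u\in\langle a,b\rangle^\perp$ and $\phi(u)=1$. Thus $P$, $M$ and $A$ are non-empty.

It also follows that each member of $S$ has neighbours in both $P$ and $M$, and each member of $M$ has neighbours in both $P$ and $A$. So neither $S$ nor $M$ is neighbour-transitive. No two members of $P$ are adjacent. Finally, a neighbour of a member of $A$ contains an azygetic triple, and so lies in $A\cup M$. This proves (a) and (b).

By the theorem of Livingstone and Wagner \cite{LW}, a permutation group of degree $v$ has at least as many orbits on $k$-sets as on $j$-sets whenever $j\le k\le v-j$. Taking $j=4$ gives (c).
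\end{proof}

\section{Parameters of the codes}\label{s:codes}

\subsection{Nondegenerate subspaces}

\begin{lemma}\label{l:dist}
Let $U_1,U_2$ be nondegenerate subspaces of dimension $2d$, and put $i=\dim(U_1\cap U_2)$ and $j=\dim(U_1\cap U_2^\perp)$. The distance between the codewords $\Delta(U_1)$ and $\Delta(U_2)$ of $\Gamma(n,d,\epsilon,\epsilon')$ is
\[
2^{n-3}(2^n-E),\qquad\text{where}\quad E=2^{n-2d+i}+\epsilon(2^j-1).
\]
\end{lemma}

\begin{proof}
For a nondegenerate subspace $U$, let $h_U(\phi)$ be the type of $\phi_U$. Then $h_U=|U|^{-1/2}\sum_{u\in U}\chi_u$ and $h_U\sgn=h_{U^\perp}$. The characteristic function of $\Omega$ is $(1+\epsilon\sgn)/2$. If the distance is $D$, then $h_{U_1}$ and $h_{U_2}$ differ at exactly $2D$ points of $\Omega$. Hence
\[
v-4D=\sum_{x\in\Omega}h_{U_1}(x)h_{U_2}(x)=\tfrac12\langle h_{U_1},h_{U_2}\rangle+\tfrac\epsilon2\langle h_{U_1},h_{U_2^\perp}\rangle=2^{2n-2d+i-1}+\epsilon2^{n+j-1},
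\]
and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dist}]
Replacing each $U$ by $U^\perp$ shows that $\Gamma(n,d,\epsilon,\epsilon')=\Gamma(n,n-d,\epsilon,\epsilon\epsilon')$. So we may assume that $e=n-2d\ge0$. We must maximise $E$ over pairs of distinct codewords, for which $i\le2d-1$.

The subspaces $U_1\cap U_2$ and $U_1\cap U_2^\perp$ of $U_1$ are orthogonal and intersect trivially. A subspace of codimension at most $1$ in $U_1$ contains its own orthogonal complement in $U_1$. So if one of $i,j$ is at least $2d-1$, then the other is $0$.

The case $i=2d-1$ gives $E=2^{n-1}$. It occurs: for a symplectic basis $e_1,f_1,\dots,e_n,f_n$, take $U_1=\langle e_1,f_1,\dots,e_d,f_d\rangle$ and obtain $U_2$ by replacing $f_1$ with $f_1+f_n$. If $\epsilon=-$ then always $E\le2^{e+i}\le2^{n-1}$, and we are done. If $\epsilon=+$, the remaining cases are as follows.
\begin{itemize}
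\item If $i,j\le2d-2$, then $E<2^{n-2}+2^{2d-2}\le2^{n-1}$.
\item If $j=2d-1$, then $E=2^e+2^{2d-1}-1\le2^{e+2d-1}=2^{n-1}$.
\item If $j=2d$, then $E=2^e+2^{2d}-1$. For $e=0$ this is $2^n$, so the two codewords coincide. For $e=1$ it is $2^{n-1}+1$. For $e\ge2$ it is less than $2^{n-1}$.
\end{itemize}
The case $j=2d$ occurs, by taking $U_2\le U_1^\perp$. Thus the maximum of $E$ is $2^{n-1}+1$ if $\epsilon=+$ and $e=1$, and is $2^{n-1}$ otherwise.
\end{proof}

\subsection{Symmetric groups}\label{s:sym}

For $N\in\{2n+1,2n+2\}$, let $V_N$ be the space of even subsets of $\{1,\dots,N\}$, taken modulo complementation if $N$ is even. With the form $|u\cap u'|\bmod2$ it is a symplectic space of dimension $2n$, on which $S_N$ acts faithfully. The quadratic forms with this polar form are
\[
\phi_A(u)=\tfrac12|u|+|u\cap A|\bmod2,\qquad A\subseteq\{1,\dots,N\},
\]
where we require $|A|\equiv n+1\pmod2$ if $N$ is even. Two sets $A$ give the same form exactly when they are equal or complementary.

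For $N=10$ the group $S_{10}$ has three orbits on $\Q$, given by $|A|=1,3,5$, of lengths $10$, $120$, $126$. As $|\Q^+|=136$, the first and third make up $\Q^+$. The first is $\Delta^*$.

\begin{proposition}\label{p:s10}
The code $\Gamma^*$ is $X$-strongly incidence-transitive. It has $13056$ codewords, codeword stabiliser $S_{10}$, and minimum distance $6$.
\end{proposition}

\begin{proof}
The vectors $\phi_i+\phi_j=\{i,j\}$ span $V$, so the stabiliser of $\Delta^*$ is faithful on $\Delta^*$ and hence equals $S_{10}$. Thus $|\Gamma^*|=|\Sp_8(2)|/10!=13056$. The group $S_9$ is transitive on the $126$ partitions of $\{1,\dots,10\}$ into two $5$-sets, which gives strong incidence-transitivity.

All triples in $\Delta^*$ are azygetic, and the sum of five distinct elements of $\Delta^*$ lies outside $\Delta^*$. Every codeword shares these properties. Suppose that a codeword $\Delta$ meets $\Delta^*$ in at least five points, which we may take to include $\phi_1,\dots,\phi_5$. Any further element $\phi_A$ of $\Delta$ satisfies $\phi_A(\{i,j\})=1$ for $i<j\le5$. So, after complementing $A$ if necessary, $A\subseteq\{6,\dots,10\}$. If $|A|=5$ then $\phi_A=\phi_1+\dots+\phi_5$, which is impossible. Thus $|A|=1$, and so $\Delta=\Delta^*$. Hence $D(\Gamma^*)\ge6$.

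The transvection with centre $\{1,2,3,4\}$ fixes four points of $\Delta^*$ and moves the other six out of $\Delta^*$. So $D(\Gamma^*)=6$.
\end{proof}

\section{Codes with minimum distance at least two}\label{s:two}

In this section we prove the following characterisation.

\begin{theorem}\label{t:bal}
For a $k$-set $\Delta\subseteq\Omega$ with $3\le k\le v-3$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X_\Delta$ is transitive on $\Delta\times\oD$.
\item All $k$-sets adjacent to $\Delta$ contain the same number of azygetic triples.
\item The function $w_\Delta$ is constant on $\Delta+\oD$.
\item $\Delta$ is a codeword of a code from Construction \ref{c:nd}, \ref{c:ti} or \ref{c:s10}.
\end{enumerate}
\end{theorem}

\subsection{Functions invariant under transvections}

In this subsection we allow $n=1$. We need McLaughlin's classification of the irreducible linear groups over $\F_2$ generated by transvections, specialised to subgroups of $\Sp(V)$.

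\begin{theorem}[McLaughlin \cite{McL}]\label{t:mcl}
Let $G\le\Sp(V)$ be irreducible and generated by transvections, and let $T=\{c\ne0\mid\tau_c\in G\}$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $G=\Sp(V)$ and $T=V\setminus\{0\}$.
\item $n\ge2$, $G$ is the isometry group of some $\psi\in\Q$, and $T=V\setminus\sing(\psi)$.
\item $n\ge2$, $G=S_N$ with $N\in\{2n+1,2n+2\}$, and there is an isometry from $V$ to $V_N$ taking $T$ to the set of $2$-subsets.
\end{enumerate}
\end{theorem}

The symplectic form arising in each case is necessarily $B$, since the centres of the transvections span $V$ and $\tau_c$ determines $B(\cdot,c)$.

\begin{lemma}\label{l:span}
Let $T\subseteq V\setminus\{0\}$ span $V$, and let $G=\langle\tau_c\mid c\in T\rangle$. Let $g$ be a $G$-invariant linear combination of the functions $\chi_u$ with $u\in T\cup\{0\}$. Suppose that $g$ is constant on $\Q^{-\epsilon}$ and takes exactly two values on $\Q^\epsilon$. Then $g$ takes three distinct values on $\Q$. Moreover, one of its two level sets in $\Q^\epsilon$ is
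\begin{enumerate}[(i)]
\item a single form; or
\item $\{\phi\in\Q^\epsilon\mid\phi_U\text{ has type }+\}$, for a nondegenerate subspace $U\ne0,V$; or
\item a codeword of $\Gamma^*$, with $(n,\epsilon)=(4,+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may enlarge $T$ to the set of all $c$ with $\tau_c\in G$. Join $a,b\in T$ when $B(a,b)=1$, and let $W_1,\dots,W_p$ be the spans of the connected components of this graph. These subspaces are pairwise orthogonal and together span $V$. So they are nondegenerate and $V=W_1\perp\dots\perp W_p$.

\medskip\noindent{\it Case $p\ge2$.}\quad We can write $g(\phi)=\sum_ig_i(\phi_{W_i})$. Two forms of the same type on $W_i$ can be extended to elements of $\Q^{-\epsilon}$ using the same forms on the other summands. Hence $g_i$ depends only on the type $\epsilon_i$ of $\phi_{W_i}$, and so
\[
g=\lambda_0+\lambda_1\epsilon_1+\dots+\lambda_p\epsilon_p
\]
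for some constants $\lambda_i$. Changing two of the signs preserves their product. Therefore $\lambda_i\epsilon_i+\lambda_j\epsilon_j=0$ for $i\ne j$ whenever $\epsilon_1\cdots\epsilon_p=-\epsilon$. If $p\ge3$ then $\epsilon_i$ and $\epsilon_j$ are arbitrary here, so $g$ is constant, a contradiction. Thus $p=2$ and $\lambda_2=\epsilon\lambda_1$. Now $g=\lambda_0$ on $\Q^{-\epsilon}$ and $g=\lambda_0+2\lambda_1\epsilon_1$ on $\Q^\epsilon$, with $\lambda_1\ne0$. So $g$ takes three values and (ii) holds.

\medskip\noindent{\it Case $p=1$.}\quad If $a,b\in T$ and $B(a,b)=1$, then $\tau_b\tau_a$ maps $a$ to $b$. So $G$ is transitive on $T$. A nonzero $G$-invariant subspace is not orthogonal to some $c\in T$, so it contains $c$, and hence all of $T$. Thus $G$ is irreducible. Since $G$ permutes the linearly independent functions $\chi_u$, we have
\[
g=\lambda_0+\lambda\chi_T,\qquad\text{where }\chi_T=\sum_{u\in T}\chi_u\text{ and }\lambda\ne0 .
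\]
We apply Theorem \ref{t:mcl}. As $g$ is not constant on $\Q^\epsilon$, we have $G\ne\Sp(V)$, and so $n\ge2$ and $T\ne V\setminus\{0\}$.

Suppose that $T=V\setminus\sing(\psi)$. Then
\[
\chi_T(\phi)=\tfrac12\sum_{u\in V}(1-\chi_u(\psi))\chi_u(\phi),
\]
which equals $2^{n-1}\sgn(\phi)$ for $\phi\ne\psi$, and $2^{n-1}\sgn(\psi)-2^{2n-1}$ for $\phi=\psi$. Hence $\psi\in\Q^\epsilon$, there are three values, and (i) holds.

Finally suppose that $T$ is the set of $2$-subsets in $V_N$. In the notation of Section \ref{s:sym},
\[
\chi_T(\phi_A)=\tfrac12\bigl(N-(N-2|A|)^2\bigr).
\]
So $\chi_T$ takes $n+1$ values if $N=2n+1$, and $\lfloor(n+3)/2\rfloor$ values if $N=2n+2$. Since $g$ takes at most three values, $N\in\{5,6,8,10\}$. For $N=6$ we have $T=V\setminus\{0\}$, and for $N=5,8$ we have $T=V\setminus\sing(\phi_\emptyset)$. These cases have been dealt with. For $N=10$ there are three level sets, of sizes $10$, $120$ and $126$. One of them must be $\Q^{-\epsilon}$, so $\epsilon=+$ and (iii) holds.
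\end{proof}

\subsection{Proof of Theorem \ref{t:bal}}

Clearly (a) implies (b). That (d) implies (a) is the content of \cite[Theorems 5.6(b) and 5.21(b)]{BDIP} and Proposition \ref{p:s10}.

\medskip\noindent{\it (b) implies (c).}\quad Let $\theta$ be the constant value of the left side of \eqref{e:swap}. Double counting and Lemma \ref{l:tr}(b) give
\[
\sum_{\alpha\in\Delta}w(\alpha+\beta)=2t_\Delta(\beta),\qquad\sum_{\beta\in\oD}w(\alpha+\beta)=(k-1)2^{2n-2}-2t_\Delta(\alpha).
\]
Summing \eqref{e:swap} over $\alpha$, and separately over $\beta$, we obtain
\begin{align*}
k\theta&=(k-2)t_\Delta(\beta)-3t(\Delta),\\
(v-k)\theta&=\sum_{y\in\oD}t_\Delta(y)-(v-k-2)t_\Delta(\alpha)-(k-1)2^{2n-2}.
\end{align*}
So $t_\Delta$ is constant on $\oD$ and on $\Delta$. By \eqref{e:swap}, $w$ is constant on $\Delta+\oD$.

\medskip\noindent{\it (c) implies (d).}\quad Both conditions are unchanged on replacing $\Delta$ by $\oD$, since $w_\Delta(c)+w_{\oD}(c)=2^{2n-2}$ for $c\ne0$. Let $T=\{c\ne0\mid m(c)=0\}$, so that $V$ is the disjoint union of $\{0\}$, $T$ and $\Delta+\oD$. Let $f$ be the characteristic function of $\Delta$ on $\Q$. By (c), the coefficient $\langle f,\chi_u\rangle=k-2w(u)$ has a constant value $h$ for $u\in\Delta+\oD$. Expanding $f$ in the basis $(\chi_u)$ and using \eqref{e:sgn}, we find
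\begin{equation}\label{e:g}
g:=2^{2n}f-2^nh\sgn=\sum_{u\in T\cup\{0\}}\bigl(\langle f,\chi_u\rangle-h\bigr)\chi_u .
\end{equation}
The function $g$ is constant on each of $\Q^{-\epsilon}$, $\Delta$ and $\oD$, with different values on $\Delta$ and $\oD$. By Lemma \ref{l:m}(b), it is invariant under $\tau_c$ for all $c\in T$.

If $T$ spans $V$, then (d) follows from Lemma \ref{l:span}, because neither $\Delta$ nor $\oD$ is a single form. So let $W=\langle T\rangle$ and suppose that $U=W^\perp\ne0$. By \eqref{e:chi} and \eqref{e:g},
\[
g(\phi+c)=g(\phi)\qquad\text{for all }\phi\in\Q\text{ and }c\in U.
\]
It follows that $m(c)=0$ for $c\in U$. Thus $U\le W=U^\perp$, that is, $U$ is totally isotropic.

Choose a nonzero $c\in U$ and a point $x\in\Omega_1(c)$. Replacing $\Delta$ by $\oD$ if necessary, we may assume that $x\notin\Delta$. The forms $x$ and $x+c$ have opposite types, $f$ vanishes at both, and $g(x)=g(x+c)$. Hence $h=0$ and $g=2^{2n}f$. Now $\Delta$ is invariant under translation by $U$, so every form in $\Delta$ vanishes on $U$ by \eqref{e:sgn}.

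Each $\phi\in\Q$ that vanishes on $U$ induces a form $\bar\phi$ of the same type on the symplectic space $W/U$, and every form with the induced polar form arises in this way. By \eqref{e:g}, for such $\phi$ we have $g(\phi)=\bar g(\bar\phi)$, where $\bar g$ is a linear combination of the functions $\chi_{u+U}$ with $u\in T\cup\{0\}$. The nonzero images of elements of $T$ span $W/U$, and the corresponding transvections preserve $\bar g$. Moreover $\bar g$ vanishes on forms of type $-\epsilon$, and takes no values other than $0$ and $2^{2n}$.

If both of these values occurred on forms of type $\epsilon$, then $W/U\ne0$, and Lemma \ref{l:span} would show that $\bar g$ takes three values. So only one occurs, and it is $2^{2n}$ since $\Delta\ne\emptyset$. Therefore $\Delta=\{\phi\in\Omega\mid\phi_U=0\}$, as in Construction \ref{c:ti}. \qed

\section{Codes with minimum distance one}\label{s:one}

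\begin{theorem}\label{t:one}
If $5\le k\le v-5$, then there is no $X$-neighbour-transitive code $\Gamma$ in $J(\Omega,k)$ with $D(\Gamma)=1$.
\end{theorem}

Throughout this section we suppose that $\Gamma$ is a counterexample, and we fix $\Delta\in\Gamma$. The complementary code is then also a counterexample. For $(\alpha,\beta)\in\Delta\times\oD$, put $\nu_\Delta(\alpha,\beta)=0$ if $\sw\in\Gamma$, and $\nu_\Delta(\alpha,\beta)=1$ if $\sw\in\Gamma_1$. Every $X$-invariant real function $I$ on $k$-sets is constant on $\Gamma$ and on $\Gamma_1$. So there is a constant $\theta_I$, independent of the codeword $\Delta$, such that
\begin{equation}\label{e:inv}
I(\sw)=I(\Delta)+\theta_I\,\nu_\Delta(\alpha,\beta)\qquad\text{for all }(\alpha,\beta)\in\Delta\times\oD .
\end{equation}
We shall also use the estimate
\begin{equation}\label{e:big}
\sum_{c\ne0}m(c)=k(v-k)\ge5(v-5)\ge3\cdot2^{2n-1}+2^{n-1}-1 .
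\end{equation}
The last inequality is an equality for $v=10$. For $n\ge3$ it is strict, the difference between its two sides being at least $2^n(2^n-3)-24$.

\subsection{Codewords of odd size}

Suppose that $k$ is odd, and let $\psi=\sigma(\Delta)\in\Q$.

\begin{lemma}\label{l:nu}
We have $\nu_\Delta(\alpha,\beta)=\psi(\alpha+\beta)$ for all $(\alpha,\beta)\in\Delta\times\oD$.
\end{lemma}

\begin{proof}
The sum of $\sw$ is $\psi+\alpha+\beta$, and this has the same type as $\psi$ exactly when $\psi(\alpha+\beta)=0$. By \eqref{e:inv} with $I=\sgn\circ\,\sigma$, either the lemma holds or $\psi(\alpha+\beta)=0$ for all pairs.

Since $\alpha$ and $\beta$ have the same type, $\psi(\alpha+\psi)=\psi(\beta+\psi)$, and so $\psi(\alpha+\beta)=B(\alpha+\psi,\beta+\psi)$. In the second alternative, therefore, $\Delta+\psi$ and $\oD+\psi$ span orthogonal subspaces. Then $k(v-k)\le2^{2n}$, contrary to \eqref{e:big}.
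\end{proof}

\begin{lemma}\label{l:m1}
If $c\ne0$ and $\psi(c)=0$, then $m(c)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:m}(c), $m(c)$ is odd, so $c=\alpha_0+\beta_0$ for some $(\alpha_0,\beta_0)\in\Delta\times\oD$. By Lemma \ref{l:nu}, the set $\Delta'=\Delta^{\alpha_0\to\beta_0}$ is a codeword, with sum $\psi+c$. Put $\Sigma=\Delta\setminus\{\alpha_0\}$ and $\Sigma'=\oD\setminus\{\beta_0\}$, and for $x,y\in\Sigma\cup\Sigma'$ define
\[
e(x,y)=[x,y,\beta_0]-[x,y,\alpha_0],\qquad\xi(x)=\sum_{y\in\Sigma}e(x,y).
\]
Then $e(x,y)=w_{\Delta'}(x+y)-w_\Delta(x+y)$ and $\xi(x)=t_{\Delta'}(x)-t_\Delta(x)$. Modulo $2$ we have $e(x,y)\equiv B(x+y,c)=x(c)+y(c)$. Hence $e(x,y)=0$ if $x(c)=y(c)$, and otherwise
\[
e(x,y)=(-1)^{[x,y,\alpha_0]}=\chi_{y+\alpha_0}(x).
\]

For $y\in\Omega_0(c)\setminus\{\alpha_0,\beta_0\}$ the vector $y+\alpha_0$ lies in $c^\perp\setminus\langle c\rangle$. So by \eqref{e:chi} and Lemma \ref{l:tr}(c), the functions $e(\cdot,y)$ on $\Omega_1(c)$ have the following properties: each has sum zero; $e(\cdot,y+c)=-e(\cdot,y)$; and $e(\cdot,y)$ is orthogonal to $e(\cdot,y')$ unless $y'\in\{y,y+c\}$. Exactly $m(c)-1$ pairs $\{y,y+c\}$ have one point in $\Sigma$ and the other in $\Sigma'$. Thus, on $\Omega_1(c)$, the function $\xi$ is a sum of $m(c)-1$ nonzero, pairwise orthogonal functions, each with sum zero. It therefore suffices to show that $\xi$ is constant on $\Omega_1(c)$.

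Let $(\alpha,\beta)\in\Sigma\times\Sigma'$. Apply \eqref{e:swap} and \eqref{e:inv}, with $I=t$, to both $\Delta$ and $\Delta'$, and subtract. This gives
\[
\xi(\beta)-\xi(\alpha)-e(\alpha,\beta)=\theta_t\bigl(\nu_{\Delta'}(\alpha,\beta)-\nu_\Delta(\alpha,\beta)\bigr).
\]
By Lemma \ref{l:nu}, applied to both codewords, the two values of $\nu$ differ exactly when $B(\alpha+\beta,c)=1$. Hence
\begin{equation}\label{e:xi}
\xi(\beta)=\xi(\alpha)\ \text{ if }\alpha(c)=\beta(c),\qquad|\xi(\beta)-\xi(\alpha)-e(\alpha,\beta)|=|\theta_t|\ \text{ otherwise}.
\end{equation}
If $\Omega_1(c)$ meets both $\Sigma$ and $\Sigma'$, then $\xi$ is constant on $\Omega_1(c)$ by \eqref{e:xi}, as required.

Otherwise, passing to the complementary code if necessary, we may assume that $\Omega_1(c)\subseteq\Sigma'$. Then $\Sigma\subseteq\Omega_0(c)$, so $\xi$ vanishes on $\Sigma$. Thus $|\xi(\beta)-e(\alpha,\beta)|=|\theta_t|$ for all $\alpha\in\Sigma$ and $\beta\in\Omega_1(c)$. Fix $\beta$. If $e(\alpha,\beta)$ takes both signs as $\alpha$ varies, then $\xi(\beta)=0$ and $|\theta_t|=1$. If it takes only one sign, then $|\theta_t|=k-2\ge3$. The first possibility occurs for some $\beta$, because the functions $e(\cdot,\alpha)$ on $\Omega_1(c)$ are distinct. So it occurs for every $\beta$, and $\xi$ vanishes on $\Omega_1(c)$.
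\end{proof}

\begin{proposition}\label{p:odd}
The integer $k$ is not odd.
\end{proposition}

\begin{proof}
Let $\psi(u)=1$. Since $\sing(\psi)$ spans $V$, there is $a\in\sing(\psi)$ with $B(a,u)=1$, and then $a+u\in\sing(\psi)$. By Lemmas \ref{l:m1} and \ref{l:m}(d), $m(u)\le2$. Hence
\[
\sum_{c\ne0}m(c)\le\bigl(|\sing(\psi)|-1\bigr)+2\bigl(2^{2n}-|\sing(\psi)|\bigr)\le3\cdot2^{2n-1}+2^{n-1}-1 .
\]
Comparison with \eqref{e:big} shows that equality holds throughout. So $v=10$, $\epsilon=+$, $\psi\in\Q^-$, and $m(u)=2$ whenever $\psi(u)=1$.

Now let $x\in\Omega$ be arbitrary. Then $\psi(x+\psi)=1$, so $x+\psi=\alpha+\beta$ for some $(\alpha,\beta)\in\Delta\times\oD$. By Lemma \ref{l:nu}, the set $\sw$ lies in $\Gamma_1$, and its sum is $x$. As $\psi\notin\Omega$, we have $x\ne\alpha,\beta$. Thus $\sw$ contains its own sum if and only if $x\in\Delta$. So some members of $\Gamma_1$ contain their sum and some do not, which is impossible for an $X$-orbit.
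\end{proof}

\subsection{Codewords of even size}

Now suppose that $k$ is even. Then $6\le k\le v-6$, and so $n\ge3$. Put $s=\sigma(\Delta)\in V$ and $\nu=\nu_\Delta$. Some two codewords are adjacent, and so have different sums. As $\Gamma$ is an orbit, every codeword has nonzero sum. In particular $s\ne0$.

\begin{lemma}\label{l:ms}
We have $m(s)=0$.
\end{lemma}

\begin{proof}
If not, then some $\sw$ has sum zero. So all members of $\Gamma_1$ have sum zero, and no two of them are adjacent. A vertex at distance $2$ from a codeword has two adjacent common neighbours with that codeword. These cannot both lie in $\Gamma_1$, so one of them is a codeword. Since the Johnson graph is connected, it follows that every vertex lies in $\Gamma\cup\Gamma_1$. This contradicts Lemma \ref{l:small}(c).
\end{proof}

\begin{lemma}\label{l:E}
There are constants $\mu\ge0$ and $\rho$ such that, for all $(\alpha,\beta)\in\Delta\times\oD$,
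\begin{align}
m(s+\alpha+\beta)&=\mu\,\nu(\alpha,\beta)+2-\alpha(s)-\beta(s),\label{e:E1}\\
r(s+\alpha+\beta)&=r(s)+\rho\,\nu(\alpha,\beta)-2+2\alpha(s).\label{e:E2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Delta'=\sw$ and $s'=\sigma(\Delta')=s+\alpha+\beta$. By Lemma \ref{l:ms}, $s'\ne0$. Since $\alpha(\alpha+\beta)=0$, we have $\alpha(s')=\alpha(s)+B(s,\alpha+\beta)=\beta(s)$ in $\F_2$, and similarly $\beta(s')=\alpha(s)$. Hence
\[
w_{\Delta'}(s')=w(s')-\beta(s)+\alpha(s).
\]
By Lemma \ref{l:ms} again, $\alpha+s'=\beta+s$ is not in $\Delta$, while $\beta+s'=\alpha+s$ lies in $\Delta\setminus\{\alpha\}$ exactly when $\alpha(s)=0$. Hence
\[
r_{\Delta'}(s')=r(s')+2-2\alpha(s),\qquad\text{and so}\qquad m_{\Delta'}(s')=m(s')-2+\alpha(s)+\beta(s).
\]
Now apply \eqref{e:inv} to the invariants $\Lambda\mapsto m_\Lambda(\sigma(\Lambda))$ and $\Lambda\mapsto r_\Lambda(\sigma(\Lambda))$. The first of these is non-negative and vanishes on $\Gamma$.
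\end{proof}

Call a pair $(\alpha,\beta)\in\Delta\times\oD$ \emph{mixed} if $\alpha(s)\ne\beta(s)$, that is, if $\alpha+\beta\notin s^\perp$.

\begin{lemma}\label{l:parts}
We have $\mu>0$, and some mixed pair has $\nu=1$. Moreover, one of $\Delta$, $\oD$ is contained in one of $\Omega_0(s)$, $\Omega_1(s)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:m}(c), $m$ is odd outside $s^\perp$. So every vector outside $s^\perp$ is the sum of a mixed pair. Suppose that $\mu\nu=0$ on all mixed pairs. Then \eqref{e:E1} gives $m=1$ on $V\setminus s^\perp$. For nonzero $u\in s^\perp$, choose $a$ with $B(a,s)=B(a,u)=1$. By Lemma \ref{l:m}(d), $m(u)\le m(a)+m(a+u)=2$. Thus $\sum_{c\ne0}m(c)\le3\cdot2^{2n-1}$, contrary to \eqref{e:big}. This proves the first assertion.

Put $A_i=\Delta\cap\Omega_i(s)$ and $C_i=\oD\cap\Omega_i(s)$, and suppose that all four sets are non-empty. As $\mu>0$, the sum of a mixed pair determines $\nu(\alpha,\beta)$ by \eqref{e:E1}, and then determines $\alpha(s)$ by \eqref{e:E2}. Hence
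\[
(A_0+C_1)\cap(A_1+C_0)=\emptyset .
\]
By Lemma \ref{l:ms}, the sets $A_0$ and $C_0$ are invariant under translation by $s$. So the display remains true with $A_1$ and $C_1$ replaced by $\tilde A_1=A_1+\langle s\rangle$ and $\tilde C_1=C_1+\langle s\rangle$. By Lemma \ref{l:tr}(b), these two sets partition $\{\phi\in\Q\mid\phi(s)=1\}$, which is a coset of $s^\perp$. It follows that $\tilde C_1$ is invariant under translation by every vector in $A_0+C_0$.

The span of $A_0+C_0$ contains $x+\Omega_0(s)$ for any $x\in\Omega_0(s)$, and this is the set of $x$-singular vectors in $s^\perp$. These vectors span $s^\perp$, because $x(s)=0$ and $\dim(s^\perp/\langle s\rangle)\ge4$. So $\tilde C_1$ is the whole coset and $A_1$ is empty, a contradiction.
\end{proof}

\begin{proposition}\label{p:even}
The integer $k$ is not even.
\end{proposition}

\begin{proof}
By Lemma \ref{l:parts}, passing to the complementary code if necessary, we may assume that $\Delta\subseteq\Omega_1(s)$ or $\Delta\subseteq\Omega_0(s)$. In both cases $\Delta+\Delta\subseteq s^\perp$, so $r$ vanishes outside $s^\perp$.

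\medskip\noindent{\it Case 1: $\Delta\subseteq\Omega_1(s)$.}\quad Here $r(s)=0$. Applying \eqref{e:E2} to a mixed pair with $\nu=1$ gives $\rho=0$. So $r(s+c)=0$ for all $c\in\Delta+\oD$. In other words, $s+x+y\notin\Delta+\oD$ for all $x,y\in\Delta$. If $\{x,y,z\}\subseteq\Delta$ is azygetic, then $z(s+x+y)=z(s)+z(x+y)=0$. So $x+y+z+s$ lies in $\Omega$, and we conclude that
\begin{equation}\label{e:close}
x+y+z+s\in\Delta\qquad\text{for every azygetic triple }\{x,y,z\}\subseteq\Delta .
\end{equation}
There is at least one such triple. Indeed, for fixed $x\in\Delta$, the $x$-singular vectors $x+y$ with $y\in\Delta$ have sum $s$, and $x(s)=1$, so they are not pairwise orthogonal.

Let $\tilde\Delta=\Delta+\langle s\rangle$, a set of size $2k$, and let $K=\{u\in V\mid\tilde\Delta+u=\tilde\Delta\}$. Take any azygetic triple $\{x_1,x_2,x_3\}\subseteq\Delta$, and put $x_4=x_1+x_2+x_3+s\in\Delta$. For each $y\in\Delta$ we have
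\[
y(x_1+x_2)+y(x_3+x_4)=y(s)+B(x_1+x_2,\,x_1+x_2+s)=1 .
\]
So one of $\{y,x_1,x_2\}$ and $\{y,x_3,x_4\}$ is an azygetic triple. In either case $y+x_1+x_2\in\tilde\Delta$, by \eqref{e:close}. This shows that $K$ contains the sum of any two points of any azygetic triple in $\Delta$.

In particular $K$ contains all the vectors $x_i+x_j$, and for each $y\in\Delta$ it contains $y+x_1$ or $y+x_3$. Hence $\tilde\Delta$ is a single coset of $K$, and $k$ is a power of $2$.

Finally, $L=\langle s,x_1+x_2,x_1+x_3\rangle$ is a subgroup of $K$ of order $8$. Each coset of $L$ in $\tilde\Delta$ meets $\Delta$ in four points, one from each coset of $\langle s\rangle$, and their sum lies in $\langle s\rangle$. Since $B(x_1+x_2,x_1+x_3)=1$, these four points include an azygetic triple. So their sum is nonzero, and therefore equals $s$. Thus $s=\sigma(\Delta)=(k/4)s$, and $k/4$ is odd. This forces $k=4$, a contradiction.

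\medskip\noindent{\it Case 2: $\Delta\subseteq\Omega_0(s)$.}\quad Here $\Delta$ is a union of pairs $\{x,x+s\}$. So $r(s)=k$, and $w(u)=m(u)=k/2$ for $u\notin s^\perp$. As $k/2>1$, equations \eqref{e:E1} and \eqref{e:E2} show that every mixed pair has $\nu=1$, that $\mu=k/2-1$, and that $\rho=2-k$. Substituting these values back and using $w+r+m=k$, we obtain
\begin{equation}\label{e:w}
w(s+\alpha+\beta)=(k/2-1)\,\nu(\alpha,\beta)\qquad\text{whenever }\beta(s)=0 .
\end{equation}
Since $D(\Gamma)=1$, there is a pair $(\alpha,\beta)$ with $\nu(\alpha,\beta)=0$, and it is not mixed. Put $u=s+\alpha+\beta$, so that $u\in s^\perp\setminus\langle s\rangle$. Then $w(u)=0$ by \eqref{e:w}, and $m(u)=2$ by \eqref{e:E1}. The two points counted by $m(u)$ are $\alpha$ and $\alpha+s$. Hence the other $k-2$ points of $\Delta$ fall into pairs $\{x,x+u\}$.

Choose $u'\in s^\perp$ with $B(u,u')=1$. Replacing $u'$ by $u'+u$ if necessary, we may assume that $\alpha(u')=1$. Then $\alpha+s$ also takes the value $1$ at $u'$, as does exactly one member of each pair $\{x,x+u\}$. So $w(u')=k/2+1$.

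As $k/2+1<k$, there is $x\in\Delta$ with $x(u')=0$. Put $y=x+u'+s$. Then $x(u'+s)=0$, so $y\in\Omega$. Also $y(s)=0$ and $y(u)=1$. Since $w(u)=0$, it follows that $y\in\oD$. Now \eqref{e:w}, applied to $(x,y)$, gives $w(u')\le k/2-1$, a contradiction.
\end{proof}

Propositions \ref{p:odd} and \ref{p:even} together prove Theorem \ref{t:one}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

If $(n,\epsilon)=(2,-)$ then $X=\Sym(\Omega)$, and for all $n$ the group $X$ is $2$-transitive. So every $X$-invariant code is complete when $(n,\epsilon)=(2,-)$ or $k\in\{2,v-2\}$. We may therefore assume that $(n,\epsilon)\ne(2,-)$ and $3\le k\le v-3$.

Suppose that $\Gamma$ is an $X$-orbit. By the equivalence of (a) and (d) in Theorem \ref{t:bal}, it is strongly incidence-transitive if and only if it arises from Construction \ref{c:nd}, \ref{c:ti} or \ref{c:s10}. Since the codes from these constructions are $X$-orbits, part (a) follows.

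These codes are neighbour-transitive, because $X_\Delta$ is transitive on the vertices adjacent to a codeword $\Delta$. The codes of Construction \ref{c:small} are neighbour-transitive by Lemma \ref{l:small}(a).

Conversely, let $\Gamma$ be $X$-neighbour-transitive and let $\Delta\in\Gamma$. If $D(\Gamma)\ge2$, then every vertex adjacent to $\Delta$ lies in the single orbit $\Gamma_1$. So condition (b) of Theorem \ref{t:bal} holds, and $\Gamma$ arises from Construction \ref{c:nd}, \ref{c:ti} or \ref{c:s10}. If $D(\Gamma)=1$, then by Theorem \ref{t:one} we may assume that $k\in\{3,4\}$, after passing to the complementary code if necessary. By Lemma \ref{l:small}(b), $\Gamma$ arises from Construction \ref{c:small}. This proves part (b). \qed

\end{document}
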